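# A short proof of exact asymptotic efficiency under zero-concentrated differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Li determined the exact local minimax constant for regular parametric estimation under zero-concentrated differential privacy (zCDP), for every limiting balance between sampling error and privacy noise. We give a short proof under the same hypotheses. Its main step is a scalar inequality: up to a negligible error, a private estimator has at least the variance of the Gaussian mechanism applied to its own Hájek projection. This treats the privacy-dominated and transition regimes together. It uses only a Kullback–Leibler bound, so the theorem extends to KL privacy and to Rényi privacy of any single order.

## 1. Introduction

### 1.1 The theorem

Let $X_1,\dots,X_n$ be i.i.d. from $P_\theta$ on a standard Borel space $\mathcal X$, where $\theta$ lies in an open set $\Theta\subset\mathbb R^p$ and $P_\theta$ has density $p_\theta$ with respect to a $\sigma$-finite measure $\mu$. We make the two assumptions of Cai and Li [CL].

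* **(A1)** The model is differentiable in quadratic mean at every $\theta$, with mean-zero score $s_\theta$ and finite Fisher information $F(\theta)=E_\theta s_\theta s_\theta^\top$.
* **(A2)** The map $\theta\mapsto p_\theta$ is continuously differentiable into $L^1(\mu)$, with derivative $\dot p_\theta=p_\theta s_\theta$.

An estimator is a Markov kernel from $\mathcal X^n$ to a Euclidean space. Let $\nu,\nu'$ denote its output laws on two data sets that differ in one record. The estimator is *$\rho$-zCDP* [BS] if the Rényi divergences of every such pair satisfy $D_\alpha(\nu\|\nu')\le\alpha\rho$ for all $\alpha>1$. It is *$\rho$-KL-private* if every such pair satisfies $\mathrm{KL}(\nu\|\nu')\le\rho$. Since $\mathrm{KL}\le D_\alpha$, letting $\alpha\downarrow1$ shows that $\rho$-zCDP implies $\rho$-KL-privacy. Both properties are preserved by post-processing.

For privacy budgets $\rho_n>0$, define $\sigma_n>0$ and $\beta_n\in(0,1)$ by
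$$
\frac1n=\beta_n\sigma_n^2,\qquad \frac1{n^2\rho_n}=(1-\beta_n)\sigma_n^2 .
$$
Thus $\sigma_n^2=1/n+1/(n^2\rho_n)$ and $\beta_n=n\rho_n/(1+n\rho_n)$.

Fix $\theta_0\in\Theta$, $\beta\in[0,1]$ and a possibly singular matrix $W\succeq0$. Write $\|v\|_W^2=v^\top Wv$, $|v|$ for the Euclidean norm, and $I$ for an identity matrix. For bounded measurable $\Phi:\mathcal X\to\mathbb R^d$, put $\operatorname{diam}\Phi=\sup_{x,y}|\Phi(x)-\Phi(y)|$ and
$$
A_\Phi=E_{\theta_0}[\Phi s_{\theta_0}^\top],\quad V_\Phi=\operatorname{Var}_{\theta_0}\Phi,\quad
\Sigma_\Phi=\beta V_\Phi+\tfrac{1-\beta}2I,\quad H_\Phi=A_\Phi^\top\Sigma_\Phi^\dagger A_\Phi ,
$$
where $\dagger$ denotes the Moore–Penrose inverse. The information region and efficiency constant of [CL] are
$$
\mathcal U=\operatorname{cl}\{H_\Phi: d<\infty,\ \operatorname{diam}\Phi\le1\},\qquad
\mathfrak C=\inf_{H\in\mathcal U}\ \lim_{t\downarrow0}\operatorname{tr}\big[W(H+tI)^{-1}\big].
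$$

**Theorem 1.** *Assume (A1), (A2) and $F(\theta_0)\succ0$. Suppose $n^2\rho_n\to\infty$ and $\beta_n\to\beta\in[0,1]$. Let $\Theta_n=\{\theta:|\theta-\theta_0|\le R_n\sigma_n\}$, where $R_n\to\infty$ and $R_n\sigma_n\to0$. Then*
$$
\lim_{n\to\infty}\ \sigma_n^{-2}\inf_{\hat\theta:\ \rho_n\text{-zCDP}}\ \sup_{\theta\in\Theta_n}E_\theta\|\hat\theta-\theta\|_W^2=\mathfrak C ,
$$
*and the limit is attained by post-processed Gaussian mechanisms. The same limit holds when the infimum is taken over all $\rho_n$-KL-private estimators.*

The zCDP statement is the unified efficiency theorem [CL, Theorem 2.8]. Its case $\beta=0$ is the privacy-dominated theorem [CL, Theorem 2.6]: there $\sigma_n^{-2}\sim n^2\rho_n$ and $H_\Phi=2A_\Phi^\top A_\Phi$.

### 1.2 The previous proof

To my knowledge, the proof in [CL] is the only previous one. Its lower bound has three cases.

* For $\beta=0$ (their Section S4), moment bounds on the privacy loss give a diameter bound for likelihood ratios relative to a barycenter. An operator representation and a Hilbert-space compression then place the rescaled Fisher information of the output in the information region. The proof ends with the matrix van Trees inequality and with the convexity, compactness and stability of the region.
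* For $0<\beta<1$ (their Section S5), a further and longer argument is needed. On a finite alphabet, the mechanism is symmetrized to a channel on multinomial counts, and a Gram matrix of count-shift scores is expanded asymptotically. The resulting bound is transferred to general models through finite partitions, averaged over a prior, and inserted into the van Trees inequality.
* For $\beta=1$, privacy plays no role, and the classical Hájek–Le Cam bound applies.

### 1.3 What is new

We replace the first two arguments by a single elementary one.

1. Lemma 2 bounds the variance of a private estimator below by a sampling term plus a privacy term, both with sharp constants. The point is that an estimator remains private with respect to record $i$ after we subtract the linear contributions of all the *other* records.
2. Lemma 3 shows that $\sqrt{\mathfrak C}=N(I)$ for a seminorm $N$ on matrices.
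3. The two lemmas bound $N$ of the Jacobian of the estimator's mean. Averaging this Jacobian over a cube gives nearly $I$, by the fundamental theorem of calculus.

We do not use the Fisher information of the output, the van Trees inequality, a discretization of the model, or any structural result about $\mathcal U$. No result of [CL] is used. For $\beta=1$ we quote the same classical theorem as they do. The upper bound uses their construction, with a short analysis.

The KL statement in Theorem 1 is also new. By inclusion of estimator classes, it gives the same constant under the single Rényi constraint $D_\alpha\le\alpha\rho_n$, for any one $\alpha>1$.

**Sources of the ideas.** The projection is due to Hoeffding and Hájek [Ha]. Inequality (1) below is a symmetric form of the Hammersley–Chapman–Robbins bound [CR]. Turning directional variance bounds into an enclosing ellipsoid comes from Edmonds, Nikolov and Ullman [ENU] and from Nikolov and Tang [NT]. The latter use the Hammersley–Chapman–Robbins bound to show that Gaussian noise is nearly optimal for unbiased private mean estimation, and they prove a triangle inequality for a related ellipsoid functional. Identity (4) underlies the score attack [CWZ]. Chaudhuri and Hsu [CH] connected private lower bounds with influence functions. Controlling the derivative of the bias in an information inequality goes back to Hodges and Lehmann [HL].

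## 2. A variance inequality for private estimators

Let $\nu,\nu'$ be adjacent output laws of a $\rho$-KL-private estimator, with densities $q,q'$ relative to a common measure. The logarithmic mean is at most the arithmetic mean, so
$$
\int\frac{(q-q')^2}{q+q'}\le\frac12\int(q-q')\log\frac q{q'}\le\rho .
$$
By Cauchy–Schwarz, every bounded measurable $\varphi$ therefore satisfies
$$
\Big(\int\varphi\,d\nu-\int\varphi\,d\nu'\Big)^2\le\rho\Big(\int\varphi^2d\nu+\int\varphi^2d\nu'\Big). \tag{1}
$$
This is the only consequence of privacy that the lower bound uses.

Throughout, $E[T\mid X_i=x]$ denotes the expected output when record $i$ is set to $x$ and the other records are drawn i.i.d. It is defined for every $x\in\mathcal X$.

**Lemma 2.** *Let $X_1,\dots,X_n$ be i.i.d. from any law $P$, and let $0<\rho\le1$. Let $T$ be a $\rho$-KL-private estimator with values in a real interval of length $\ell$. Put*
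$$
\psi(x)=\sum_{i=1}^n\big(E[T\mid X_i=x]-ET\big).
$$
*Then, for all $x,y\in\mathcal X$,*
$$
\frac{\operatorname{Var}_P\psi}{n}+\frac{(\psi(x)-\psi(y))^2}{2n^2\rho}\ \le\ \operatorname{Var}T+6\ell^2\sqrt\rho .
$$

The supremum of the left side over $x,y$ is exactly the variance of the $\rho$-zCDP Gaussian release of $n^{-1}\sum_i\psi(X_i)$.

*Proof.* Subtract a constant so that $ET=0$. Then $|T|\le\ell$. Put $f_j(x)=E[T\mid X_j=x]$. Fix $i$, and write $E_x$ for expectation with record $i$ set to $x$.

Let $G$ be a bounded function of $T$ and $(X_j)_{j\ne i}$. Apply (1) with those records held fixed, and then average over them using Jensen's inequality. This gives
$$
(E_xG-E_yG)^2\le2\rho\,\sup_zE_zG^2\qquad\text{for all }x,y. \tag{2}
$$

Let $L=\sum_{j\ne i}f_j(X_j)$. Its summands are independent and centered, and its law under $E_z$ does not depend on $z$. Since $E[TL]=EL^2=\sum_{j\ne i}Ef_j^2$, we have
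$$
E(T-L)^2=\operatorname{Var}T-\sum_{j\ne i}Ef_j^2 ,
$$
and in particular $EL^2\le\ell^2$. We now use (2) three times.

* Take $G=T$. Then $(f_i(x)-f_i(y))^2\le2\rho\ell^2$. Averaging over independent $x,y\sim P$ gives $Ef_i^2\le\rho\ell^2$.

* Take $G=(T-L)^2-L^2=T(T-2L)$, for which $E_zG^2\le\ell^2(\ell+2\ell)^2$. The $L^2$ terms cancel in $E_xG-E_yG$. Averaging over $y\sim P$ gives, for every $x$,
$$
E_x(T-L)^2\le E(T-L)^2+3\ell^2\sqrt{2\rho}.
$$

* Take $G=T-L$, for which $E_xG=f_i(x)$. The two preceding bounds and $\rho+3\sqrt{2\rho}\le6\sqrt\rho$ give
$$
(f_i(x)-f_i(y))^2\le2\rho\Big(\operatorname{Var}T-\sum_{j=1}^nEf_j^2+6\ell^2\sqrt\rho\Big).
$$

The last bound holds for every $i$. Since $\psi=\sum_jf_j$, we have $|\psi(x)-\psi(y)|\le n\max_i|f_i(x)-f_i(y)|$ and $\operatorname{Var}_P\psi\le n\sum_jEf_j^2$. The lemma follows. ∎

## 3. The constant is a squared seminorm

Let $\psi:\mathcal X\to\mathbb R^p$ be bounded and measurable. Say that a symmetric matrix $Q$ *encloses* $\psi$ if $\Delta\Delta^\top\preceq Q$ for every difference $\Delta=\psi(x)-\psi(y)$. For $Q\succ0$, this means $\operatorname{diam}(Q^{-1/2}\psi)\le1$. For a $p\times p$ matrix $B$, define $N(B)\ge0$ by
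$$
S(\psi,Q)=\beta V_\psi+\tfrac{1-\beta}2Q,\qquad
N(B)^2=\inf\big\{\operatorname{tr}WS(\psi,Q):\ A_\psi=B,\ Q\text{ encloses }\psi\big\}.
$$
Adding a small multiple of $I$ to $Q$ shows that we may require $Q\succ0$.

Truncated scores supply admissible functions. Write $s=s_{\theta_0}$ and $F_k=E_{\theta_0}[ss^\top\mathbf 1\{|s|\le k\}]$, so that $F_k\to F(\theta_0)\succ0$. For large $k$, the bounded function
$$
\psi^{(k)}=F_k^{-1}s\,\mathbf 1\{|s|\le k\}
$$
has $A_{\psi^{(k)}}=I$ and $V_{\psi^{(k)}}\preceq F_k^{-1}$. Fix any bounded $\psi^*$ with $A_{\psi^*}=I$, and let $c=\operatorname{diam}\psi^*$.

**Lemma 3.** *The function $N$ is a seminorm, and $N(I)^2=\mathfrak C$. For any orthonormal basis $e_1,\dots,e_p$,*
$$
N(B)^2\le c^2\operatorname{tr}(WBB^\top)=c^2\sum_j\|Be_j\|_W^2 . \tag{3}
$$

*Proof.* The matrix $Q=c^2BB^\top$ encloses $B\psi^*$, and $V_{B\psi^*}\preceq Q$. This gives (3).

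The pairs $(\psi,Q)$ in which $Q$ encloses $\psi$ form a convex set, because the condition reads $(v^\top\Delta)^2\le v^\top Qv$ for all $v$ and $\Delta$. The objective is convex and $A_\psi$ is linear in $\psi$, so $N^2$ is convex. The scaling $(\psi,Q)\mapsto(t\psi,t^2Q)$ gives $N(tB)=|t|N(B)$. Thus $N$ is finite and absolutely homogeneous with a convex unit ball, so it is a seminorm.

*Proof that $\mathfrak C\le N(I)^2$.* Let $A_\psi=I$, and let $Q\succ0$ enclose $\psi$. If $v^\top\psi$ is almost surely constant, then $v^\top=v^\top A_\psi=0$. Hence $V_\psi\succ0$, and $S=S(\psi,Q)\succ0$. The statistic $\Phi=Q^{-1/2}\psi$ has diameter at most one, with $A_\Phi=Q^{-1/2}$ and $\Sigma_\Phi=Q^{-1/2}SQ^{-1/2}$. Therefore $H_\Phi=S^{-1}$, and $\mathfrak C\le\operatorname{tr}WS$.

*Proof that $N(I)^2\le\mathfrak C$.* Let $\operatorname{diam}\Phi\le1$ and $t>0$. Put
$$
H=H_\Phi,\qquad\Gamma=(H+tI)^{-1},\qquad M=\Gamma A_\Phi^\top\Sigma_\Phi^\dagger .
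$$
Then $MM^\top$ encloses $M\Phi$, and
$$
A_{M\Phi}=\Gamma H=I-t\Gamma,\qquad S(M\Phi,MM^\top)=M\Sigma_\Phi M^\top=\Gamma H\Gamma\preceq\Gamma .
$$
Using (3) and $t^2\Gamma^2\preceq t\Gamma$, we obtain
$$
N(I)\le N(I-t\Gamma)+N(t\Gamma)\le(1+c\sqrt t)\,\big(\operatorname{tr}[W(H+tI)^{-1}]\big)^{1/2}.
$$
For fixed $t$, the right side is continuous in $H$, so the bound holds for every $H\in\mathcal U$. Let $t\downarrow0$ and take the infimum over $H$. ∎

## 4. The lower bound

We prove the lower bound in Theorem 1 for an arbitrary sequence $T=T_n$ of $\rho_n$-KL-private estimators.

### 4.1 The case $0\le\beta<1$

Here $n\rho_n$ is bounded, so $\rho_n\to0$. Fix $r>0$ and an orthonormal eigenbasis $e_1,\dots,e_p$ of $W$. For large $n$, the set $\Theta_n$ contains the cube
$$
C_n=\Big\{\theta_0+\sigma_n\sum_ju_je_j:\ |u_j|\le r\Big\}.
$$
Clip each coordinate of $T$ in this basis so that $T\in C_n$. This preserves privacy and does not increase the loss at any $\theta\in C_n$. Put
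$$
\mathcal E_n=\sigma_n^{-2}\sup_{\theta\in C_n}E_\theta\|T-\theta\|_W^2 .
$$
All $o(1)$ terms below are uniform over $\theta\in C_n$, with $r$ fixed.

**Step 1: the Jacobian of the mean.** Let
$$
m(\theta)=E_\theta T,\qquad\psi_\theta(x)=\sum_{i=1}^n\big(E_\theta[T\mid X_i=x]-m(\theta)\big).
$$
Since $T$ is bounded, $m(\theta)$ is a bounded $n$-linear map on $L^1(\mu)$ evaluated at $(p_\theta,\dots,p_\theta)$. By (A2), the product rule and $\int\dot p_\theta\,d\mu=0$, the function $m$ is continuously differentiable, with
$$
Dm(\theta)=\int\psi_\theta\,\dot p_\theta^\top\,d\mu . \tag{4}
$$

**Step 2: a private Cramér–Rao bound.** Apply Lemma 2 to $v^\top T$ for each unit vector $v$, with $\ell=2r\sqrt p\,\sigma_n$, and divide by $\sigma_n^2$. Every difference $\Delta=\psi_\theta(x)-\psi_\theta(y)$ then satisfies
$$
\beta_n\operatorname{Var}_\theta\psi_\theta+\tfrac{1-\beta_n}2\Delta\Delta^\top\ \preceq\ \sigma_n^{-2}\operatorname{Var}_\theta T+24pr^2\sqrt{\rho_n}\,I . \tag{5}
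$$
The right side is bounded because $T\in C_n$. Since $\beta<1$ and $E_\theta\psi_\theta=0$, it follows that $\sup_x|\psi_\theta(x)|$ is bounded uniformly over large $n$ and $\theta\in C_n$. The cubes shrink to $\theta_0$, so (A2) and (4) give
$$
\operatorname{Var}_\theta\psi_\theta=V_{\psi_\theta}+o(1),\qquad Dm(\theta)=A_{\psi_\theta}+o(1).
$$
Hence (5) implies that, for some sequence $\eta_n\to0$ independent of $\theta$ and $\Delta$,
$$
\beta V_{\psi_\theta}+\tfrac{1-\beta}2\Delta\Delta^\top\ \preceq\ S_\theta:=\sigma_n^{-2}\operatorname{Var}_\theta T+\eta_nI .
$$
This says that $Q=\frac2{1-\beta}(S_\theta-\beta V_{\psi_\theta})$ encloses $\psi_\theta$. Since $S(\psi_\theta,Q)=S_\theta$, we get $N(A_{\psi_\theta})^2\le\operatorname{tr}WS_\theta\le\mathcal E_n+o(1)$. By the triangle inequality and (3),
$$
N(Dm(\theta))\le\sqrt{\mathcal E_n}+o(1)\qquad(\theta\in C_n). \tag{6}
$$

**Step 3: averaging.** Let $\bar D$ be the average of $Dm$ over $C_n$. By convexity of $N$, the bound (6) also holds for $\bar D$.

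The bias $b(\theta)=m(\theta)-\theta$ satisfies $\|b(\theta)\|_W\le\sigma_n\sqrt{\mathcal E_n}$ on $C_n$. By the fundamental theorem of calculus, $(\bar D-I)e_j$ is the difference of the averages of $b$ over two opposite faces of $C_n$, divided by the side length $2r\sigma_n$. Thus $\|(\bar D-I)e_j\|_W\le\sqrt{\mathcal E_n}/r$. Lemma 3 now gives
$$
\sqrt{\mathfrak C}=N(I)\le N(\bar D)+N(I-\bar D)\le\Big(1+\frac{c\sqrt p}{r}\Big)\sqrt{\mathcal E_n}+o(1).
$$
The normalized maximal risk of the original estimator over $\Theta_n$ is at least $\mathcal E_n$. Letting $n\to\infty$ and then $r\to\infty$ shows that its limit inferior is at least $\mathfrak C$.

### 4.2 The case $\beta=1$

Here the non-private bound suffices. The Hájek–Le Cam theorem [vdV, Theorem 8.11], for the loss $\|\cdot\|_W^2$, states the following. If the model is differentiable in quadratic mean at $\theta_0$ and $F(\theta_0)\succ0$, then every estimator sequence satisfies
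$$
\sup_{\mathcal H\subset\mathbb R^p\text{ finite}}\ \liminf_{n\to\infty}\ \max_{\theta\in\theta_0+n^{-1/2}\mathcal H}nE_\theta\|T_n-\theta\|_W^2\ \ge\ \operatorname{tr}WF(\theta_0)^{-1}.
$$
Randomized estimators are covered by appending an independent uniform variable to each observation.

Now $n\sigma_n^2\to1$, and $\Theta_n$ eventually contains each set $\theta_0+n^{-1/2}\mathcal H$. Moreover, Lemma 3 and the truncated scores $\psi^{(k)}$ give
$$
\mathfrak C\le\operatorname{tr}WF_k^{-1}\longrightarrow\operatorname{tr}WF(\theta_0)^{-1}.
$$
This proves the lower bound for $\beta=1$.

## 5. The upper bound

**Lemma 4.** *For every $\beta\in[0,1]$ and $\delta>0$, there are a closed ball $U\subset\Theta$ of positive radius centered at $\theta_0$ and $\rho_n$-zCDP estimators $\hat\theta$ such that*
$$
\limsup_{n\to\infty}\ \sigma_n^{-2}\sup_{\theta\in U}E_\theta\|\hat\theta-\theta\|_W^2\le\mathfrak C+\delta .
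$$

*Proof.* By Lemma 3, choose $\psi$ with $A_\psi=I$ and an enclosing $Q\succ0$ such that $\operatorname{tr}WS(\psi,Q)<\mathfrak C+\delta$. Release
$$
Y=\frac1n\sum_{i=1}^n\psi(X_i)+\mathcal N\Big(0,\frac{Q}{2n^2\rho_n}\Big).
$$
Changing one record shifts the mean of this Gaussian by $\Delta/n$, where $\Delta$ is a difference of $\psi$. The Rényi divergence of order $\alpha$ is therefore $\alpha\rho_n\Delta^\top Q^{-1}\Delta\le\alpha\rho_n$, so $Y$ is $\rho_n$-zCDP.

By (A2), the moment map $g(\theta)=E_\theta\psi$ is continuously differentiable, with $Dg(\theta_0)=I$. Given $\varepsilon\in(0,1)$, take $U$ so small that $\|Dg-I\|_{\rm op}\le\varepsilon$ on $U$. Let $\Pi$ be Euclidean projection onto $U$. Then $\xi(\theta)=g(\Pi\theta)-\Pi\theta$ is $\varepsilon$-Lipschitz on $\mathbb R^p$. By the contraction principle, the equation
$$
\hat\theta+\xi(\hat\theta)=Y
$$
has a unique solution, which is a Lipschitz function of $Y$.

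For $\theta\in U$, put $Z=Y-g(\theta)$. Then $\hat\theta-\theta-Z=\xi(\theta)-\xi(\hat\theta)$, and so
$$
|\hat\theta-\theta-Z|\le\frac{\varepsilon}{1-\varepsilon}|Z| .
$$
Also,
$$
\sigma_n^{-2}E_\theta ZZ^\top=\beta_n\operatorname{Var}_\theta\psi+\tfrac{1-\beta_n}2Q ,
$$
which tends to $S(\psi,Q)$ as $n\to\infty$ and $\theta\to\theta_0$ jointly. The lemma follows from the triangle inequality in $L^2$ on taking $\varepsilon$ and $U$ small enough. ∎

Since $\Theta_n\subset U$ eventually, Lemma 4 gives the upper bound in Theorem 1. Letting $\delta$ decrease to zero sufficiently slowly with $n$ gives a single attaining sequence. The lower bound holds for all KL-private estimators and the upper bound uses zCDP estimators, so both assertions of **Theorem 1 are proved**. ∎

## 6. Compact parameter sets

For completeness, we also derive the uniform version [CL, Theorem 2.12], following their two-stage scheme. This section is not needed for Theorem 1. A subscript $\theta$ now indicates that the base point is $\theta$.

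**Corollary 5.** *Assume (A1), (A2), $W\ne0$, $n^2\rho_n\to\infty$ and $\beta_n\to\beta$. Let $K\subset\Theta$ be nonempty, compact and equal to the closure of its interior. Suppose that $F$ is continuous and positive definite on $K$, and that $\theta\mapsto P_\theta$ is injective on $K$. Then $\mathfrak C_\theta$ is finite, positive and continuous on $K$, and*
$$
\lim_{n\to\infty}\ \inf_{\hat\theta:\ \rho_n\text{-zCDP}}\ \sup_{\theta\in K}\frac{E_\theta\|\hat\theta-\theta\|_W^2}{\sigma_n^2\,\mathfrak C_\theta}=1 .
$$

*Proof.* **The constant.** Finiteness follows from Lemma 3. If $\beta=1$, Sections 4.2 and 5 give $\mathfrak C_\theta=\operatorname{tr}WF(\theta)^{-1}$, which is positive and continuous.

Let $\beta<1$. Take $\psi$ with $A_{\psi,\theta}=I$ and an enclosing $Q$, and let $\kappa$ be the value of $\operatorname{tr}WS(\psi,Q)$ at base point $\theta$. Translate $\psi$ so that it vanishes at some point. Then
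$$
\sup_x\|\psi(x)\|_W^2\le\operatorname{tr}WQ\le2\kappa/(1-\beta).
$$
For every unit vector $v$, we have $\|v\|_W=\|A_{\psi,\theta}v\|_W\le\sup_x\|\psi(x)\|_W\,E_\theta|s_\theta|$. Since $W\neq0$, this bounds $\kappa$ away from zero, so $\mathfrak C_\theta>0$.

Now let $\theta,\theta'\in K$ be near a point $\theta_0\in K$, and put $\omega=\|p_\theta-p_{\theta'}\|_{L^1}+\|\dot p_\theta-\dot p_{\theta'}\|_{L^1}$. Moving the base point to $\theta'$ changes $\kappa$ by $O(\omega\kappa)$. It changes each column of $A_\psi$ by $O(\omega\sqrt\kappa)$ in $\|\cdot\|_W$. The constant in (3) stays bounded near $\theta_0$, since we may use $A_{\psi^*,\theta'}^{-1}\psi^*$ at $\theta'$. Hence
$$
N_{\theta'}(I)\le N_{\theta'}(A_{\psi,\theta'})+N_{\theta'}(I-A_{\psi,\theta'})\le(1+O(\omega))\sqrt\kappa .
$$
Taking the infimum over $(\psi,Q)$ and exchanging $\theta$ and $\theta'$ proves continuity.

**Lower bound.** Apply Theorem 1 at an interior point of $K$, and use continuity.

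**Upper bound.** Fix $\delta>0$. By Lemma 4, continuity and compactness, $K$ is covered by the interiors of finitely many balls $U_j$, each with an estimator $\hat\theta_j$ whose maximal risk ratio on $U_j\cap K$ has limit superior at most $1+\delta$. Choose $\lambda>0$ such that, for each $t\in K$, the set $\{\theta\in K:|\theta-t|<\lambda\}$ lies in some $U_{j(t)}$.

Each pair in the compact set $\{(\theta,t)\in K^2:|\theta-t|\ge\lambda\}$ is distinguished by the probability of some event. By (A2), that event also distinguishes nearby pairs. Hence there are a finite vector $\chi$ of indicator functions and $a>0$ such that $|E_\theta\chi-E_t\chi|\ge3a$ for all these pairs. Choose a finite set $K_0\subset K$ whose image under $t\mapsto E_t\chi$ is an $a$-net of the image of $K$.

Let $Y_1$ be the $\rho_n$-zCDP Gaussian release of the mean of $\chi$ over the first $n_1=\lceil n\sigma_n^{1/4}\rceil$ records. Choose $t\in K_0$ minimizing $|Y_1-E_t\chi|$. Output $\hat\theta_{j(t)}$, computed from the remaining records with budget $\rho_n$.

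This procedure is $\rho_n$-zCDP. For a change in the first block, the output is a post-processing of $Y_1$. For a change in the second block, it is a mixture, with unchanged weights, of $\rho_n$-zCDP outputs, and $\exp((\alpha-1)D_\alpha)$ is jointly convex.

If $|Y_1-E_\theta\chi|<a$, then $|E_t\chi-E_\theta\chi|<3a$, and so $\theta\in U_{j(t)}$. By the fourth-moment Markov inequality, this fails with probability
$$
O\big((n_1^{-1}+n_1^{-2}\rho_n^{-1})^2\big)=O(\sigma_n^3),
$$
uniformly on $K$. Each $\hat\theta_j$ is independent of $t$. It has bounded risk on $K$, being a Lipschitz function of a release with bounded second moments. Failure therefore contributes $o(\sigma_n^2)$ to the risk.

Finally, $n_1/n\to0$, so omitting the first block does not change the limits in Lemma 4. The maximal risk ratio on $K$ thus has limit superior at most $1+\delta$. Let $\delta\downarrow0$. ∎
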